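\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Torus Automorphisms and Complements of Highly Connected Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Richter showed that an \(r\)-simple \(n\)-knot is determined by its complement if \(n \leq 3r\). Using an automorphism of a two-dimensional complex torus, we show that this conclusion fails whenever \(n \geq 3r+2\) and \(n \geq 450\), and that it fails for \(n=3r+1\) whenever \(r \equiv 8 \pmod{16}\).
\end{abstract}

\section{Overview}

This note asks how highly connected the complement of a knot must be in order to determine the knot. In large dimensions, we give the answer up to one borderline case.

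An \(n\)-knot is a smooth submanifold of \(S^{n+2}\) diffeomorphic to \(S^n\). For \(r \geq 1\), the knot is \(r\)-simple if its complement has fundamental group \(\Z\) and an \(r\)-connected universal cover. We call two knots ``twins'' if their exteriors are diffeomorphic but no homeomorphism of \(S^{n+2}\) carries one knot onto the other, even when orientations are ignored. A high-dimensional \(r\)-simple knot is determined by its complement, and so has no twin, if \(r\) is large enough. Levine \cite{lev} proved this for \(n=2r+1\), Farber \cite{far} for \(n \leq 3r-1\), and Richter \cite{ric} for \(r \geq \lfloor (n+2)/3 \rfloor\), that is, for \(n \leq 3r\). We show that the range can grow by at most one more dimension.
\begin{theorem}
Let \(r \geq 1\) and \(n \geq 450\). If \(n \geq 3r+2\), then there are two fibered \(r\)-simple \(n\)-knots that are twins.
\end{theorem}
(See \S 6 below.) So for \(n \geq 450\) with \(n \not\equiv 1 \pmod 3\), all \(r\)-simple \(n\)-knots are determined by their complements if and only if \(n \leq 3r\). Twins also occur in the one dimension that lies between Richter's theorem and Theorem 1.1, for infinitely many \(r\).
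\begin{theorem}
Let \(r\) be a positive integer with \(r \equiv 8 \pmod{16}\). Then there are two fibered \(r\)-simple \((3r+1)\)-knots that are twins.
\end{theorem}
(See \S 7 below.) We do not decide the case \(n=3r+1\) for other values of \(r\).

For \(n \geq 2\), at most two knots share a complement. (See \cite{glu}, \cite{bro}, and \cite{las}.) Pairs that do share one were found by Cappell and Shaneson \cite{cas} for \(n=3,4\), by Gordon \cite{gor} for \(n=2\), by Suciu \cite{suc} for \(n \equiv 3,4 \pmod 8\), and by Gu and Jiang for \(n=5,6\). (See \cite{eip}, \S 1, and see \cite{eip2} for further recent examples.) These knots have non-abelian groups, so they place no limit on the range in Richter's theorem.

We choose our lattices using the calculation of Reschke in \cite{res}, \S 3. There a torus automorphism is prescribed by a quartic polynomial \(P(t)\), and its characteristic polynomial \(Q(t)\) on second cohomology is read off from \(P(t)\). In particular, \(-Q(1)\) is an explicit square, and \(P(t)\) and its reciprocal give the same \(Q(t)\). When \(P(1)=1\) and \(Q(1)=-1\), the cohomology lattices of the torus can serve as homology groups of the fiber of a knot. We place them in degrees near \(n/3\). The two quartics and the intersection form then give three invariant tensors, which together distinguish the knot from its twin.

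The passage from a mapping torus to a pair of knots comes from \cite{cas}, where the fiber is itself a torus and the same conditions at \(t=1\) appear up to sign. The use of stable homotopy theory to describe highly connected knots goes back to \cite{far}, and composition with the Hopf map is used to tell twins apart in \cite{suc}. We construct monodromies by the method of Kreck \cite{kre}.

\section{Invariant Tensors on a Torus}

Let \(P(t)=t^4+p_3t^3+p_2t^2+p_1t+1 \in \Z[t]\) have no real roots. Then some two-dimensional complex torus \(X\) has an automorphism with characteristic polynomial \(P(t)\) on \(H^1(X;\Z)\), and the characteristic polynomial \(Q(t)\) on \(H^2(X;\Z)\) satisfies \(Q(1)=-(p_3-p_1)^2\). (See \cite{mcm}, Theorem 4.4, and \cite{res}, \S 3; compare \cite{eip}, \S 4.) We fix
\[P(t)=t^4-t+1, \qquad Q(t)=t^6-t^4-t^3-t^2+1.\]
The entropy of this automorphism is the logarithm of the Salem number \(1.401\ldots\), the largest root of \(Q(t)\). Set
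\[V=H^1(X;\Z), \qquad L=H^2(X;\Z)=\wedge^2V, \qquad V^*=H^3(X;\Z),\]
and write \(F\) for the action on each of these lattices. Since \(P(1)=1\) and \(Q(1)=-1\), the map \(F-1\) is bijective on all three.

Let \(\F\) be the field with sixteen elements. Modulo two, the roots \(\alpha_1,\ldots,\alpha_4\) of \(P(t)\) are \(\alpha,\alpha^2,\alpha^4,\alpha^8\) for a generator \(\alpha\) of \(\F^\times\). So the eigenvalues of \(F\) on \(V \otimes \F\), \(L \otimes \F\), and \(V^* \otimes \F\) are the powers of \(\alpha\) with exponents
\[\{1,2,4,8\}, \qquad \{3,5,6,9,10,12\}, \qquad \{7,11,13,14\},\]
respectively. These fourteen eigenvalues are distinct and different from one. Choose an eigenbasis \(v_1,\ldots,v_4\) of \(V \otimes \F\) whose product is the orientation class, let \(v_1^*,\ldots,v_4^*\) be the dual basis, and set \(v_{ij}=v_i \wedge v_j\).

Let \(\omega \in L \otimes L\) be the tensor given by the intersection form, let \(\theta \in L \otimes V \otimes V\) be its image under the inclusion \(\wedge^2V \rightarrow V \otimes V\) on the second factor, and let \(\theta^* \in L \otimes V^* \otimes V^*\) be the cup product. All three are \(F\)-invariant, and modulo two they are symmetric in their last two factors. Let \(\Theta\) and \(\Theta^*\) be the results of applying \(1 \otimes F \otimes 1+1 \otimes 1 \otimes F\) to \(\theta\) and \(\theta^*\). Over \(\F\), with \(\{k,l\}\) denoting the complement of \(\{i,j\}\),
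\begin{align*}
\omega &= \sum_{i<j} v_{ij} \otimes v_{kl},\\
\Theta &= \sum_{i \neq j}(\alpha_i+\alpha_j)\, v_{kl} \otimes v_i \otimes v_j,\\
\Theta^* &= \sum_{i \neq j}(\alpha_i^{-1}+\alpha_j^{-1})\, v_{ij} \otimes v_i^* \otimes v_j^*.
\end{align*}
None of the displayed coefficients is zero.
\begin{proposition}
Let \(d\), \(d^*\), and \(e\) be endomorphisms of \(V/2\), \(V^*/2\), and \(L/2\) that commute with \(F\), and let them act on tensor products as a derivation. If this derivation multiplies each of \(\omega\), \(\Theta\), and \(\Theta^*\) by the same \(\epsilon \in \Z/2\), then \(\epsilon=0\).
\end{proposition}
\emph{Proof.} The endomorphisms are diagonal in the eigenbases, with entries \(d_i\), \(d_i^*\), and \(e_{ij}\). The hypothesis says that
\[e_{ij}+e_{kl}=\epsilon, \qquad e_{kl}+d_i+d_j=\epsilon, \qquad e_{ij}+d_i^*+d_j^*=\epsilon.\]
Add the nine equations with \(\{i,j\} \subseteq \{1,2,3\}\). Every term on the left occurs twice, so \(9\epsilon=0\). \(\Box\)

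\section{Knots from Mapping Tori}

From here on, \(m=n+1 \geq 20\) and \(q=\lfloor m/2 \rfloor\). Let \(\phi\) be an orientation-preserving diffeomorphism of a closed simply connected \(m\)-manifold \(M\). We say that \((M,\phi)\) is ``admissible'' if \(\phi_*-1\) is bijective on \(H_i(M;\Z)\) for \(0<i<m\). In this case the mapping torus \(N\) of \(\phi\) has fundamental group \(\Z\) and the homology of \(S^1 \times S^m\).

After an isotopy, \(\phi\) fixes a disc pointwise, and so \(N=E \cup (S^1 \times D^m)\) with \(\partial E=S^1 \times S^n\). Let \(\tau\) be the diffeomorphism of \(S^1 \times S^n\) that rotates \(\{x\} \times S^n\) through the angle \(x\) in a fixed plane. Attaching \(D^2 \times S^n\) to \(E\) by the identity or by \(\tau\) gives a homotopy sphere \(\Sigma_0\) or \(\Sigma_1\). Let \(K_i \subseteq \Sigma_i\) be the sphere \(\{0\} \times S^n\). (Compare \cite{cas}.) Both \(K_0\) and \(K_1\) have exterior \(E\), which fibers over the circle with fiber the punctured manifold \(M\). They are \(r\)-simple if \(M\) is \(r\)-connected.

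A change of smooth structure inside a ball in \(E\) turns \(\Sigma_i\) into the standard sphere. This change amounts to composing \(\phi\) with a diffeomorphism supported in a disc, so \(K_i\) remains fibered. It does not affect the diffeomorphism type of \(E\), since \(E\) has boundary and a punctured homotopy sphere is a disc. Thus we may regard \(K_0\) and \(K_1\) as \(n\)-knots with diffeomorphic exteriors.
\begin{proposition}
Let \((M,\phi)\) be admissible, and suppose that for some \(i\) the set of eigenvalues of \(\phi_*\) on \(H_i(M;\mathbb{C})\) is not closed under inversion. If \(K_0\) and \(K_1\) are not twins, then there is a homotopy equivalence \(h\) of \(N\) with \(h(E) \subseteq E\) that has the form
\[h(x,v)=(x,R(x)v)\]
on \(S^1 \times D^m\), for some non-contractible loop \(R\) in \(O(m)\).
\end{proposition}
\emph{Proof.} Let \(H\) be a homeomorphism from \((\Sigma_0,K_0)\) to \((\Sigma_1,K_1)\). Choose a thin tube around \(K_0\) whose image lies in \(D^2 \times S^n \subseteq \Sigma_1\), and identify \(E\) with the exterior of this tube. Following \(H\) by the radial retraction of \(\Sigma_1-K_1\) onto \(E\) gives a homotopy equivalence \(h\) of \(E\) that sends \(\partial E\) to itself.

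Read \(h|_{\partial E}\) in the coordinates of the two tubes. Its component in \(S^n\) extends over the thin tube, so it is homotopic to the projection followed by \(H|_{K_0}\). Its component in \(S^1\) is determined up to homotopy by the action of \(h\) on \(H_1(E)=\Z\). Hence, after a homotopy and in the coordinates of \(\partial E\), we have \(h|_{\partial E}=\tau \circ (r_1 \times r_2)\), where each \(r_i\) is the identity or a reflection. This map extends linearly over \(S^1 \times D^m\). The extension is a homotopy equivalence of \(N\), since it is one on both pieces and on their intersection.

If \(r_1\) were a reflection, then a lift of \(h\) to the universal cover would conjugate \(\phi_*\) to its inverse. The hypothesis on eigenvalues excludes this. \(\Box\)

Every odd power of \(h\) satisfies the same conclusions.

\section{Constructing Monodromies}

We obtain admissible pairs from invariant classes in framed bordism. Framings are stable throughout, and homology has integer coefficients unless others are specified.
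\begin{proposition}
Let \(f\) be a self-homotopy equivalence of a simply connected CW complex \(Y\) of finite type. Suppose that, for \(0<i \leq q+1\), the group \(H_i(Y)\) is free and \(f_*-1\) is bijective on it. Suppose also that \(H_i(Y)=0\) for \(|i-q| \leq 1\). Let \(z \in \Omega_m^{\mathrm{fr}}(Y)\) be \(f\)-invariant. Then there are an admissible pair \((M,\phi)\) and a map \(g:M \rightarrow Y\) such that \(g\phi \simeq fg\), \(g_*\) is bijective on \(H_i\) for \(i \leq q+1\), and \(g_*[M]\) is the Hurewicz image of \(z\).
\end{proposition}
\emph{Proof.} Consider a compact framed manifold \(Z\) with a map \(G:Z \rightarrow Y\), in either of two situations:
\begin{itemize}
\item[(a)] \(Z\) is closed of dimension \(m\); or
\item[(b)] \(Z\) is a framed bordism from \((M,g)\) to \((M,fg)\), where \(M\) is a closed simply connected \(m\)-manifold and \(g_*\) is bijective on \(H_i\) for \(i \leq q+1\).
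\end{itemize}
Set \(p=\lfloor \dim(Z)/2 \rfloor\), so that \(H_{p-1}\) and \(H_p\) vanish for both \(Y\) and \(\partial Z\). We claim that the interior of \(Z\) can be altered so that \(Z\) is simply connected and \(G_*\) is bijective on \(H_i\) for \(i \leq p\), while the bordism class changes only by a closed framed manifold mapped to a point.

Framed surgery below the middle dimension makes \(G\) \(p\)-connected. (See \cite{wal}, Theorem 1.2.) By the relative Hurewicz theorem, every class in \(H_p(Z)\) is then represented by a sphere that is null-homotopic in \(Y\). It remains to kill \(H_p(Z)\).

Suppose that \(\dim(Z)=2p\). By duality, \(H_p(Z)\) is free with unimodular intersection form. Represent a basis by immersions of \(S^p \times D^p\) that are null-homotopic in \(Y\) and compatible with the framing. (See \cite{wal}, Theorem 1.1.) There is a closed \((p-1)\)-connected framed manifold \(Z'\) in which the same immersions represent a basis of \(H_p\). In case (a), we obtain \(Z'\) by framed surgery on bases of the free groups \(H_2(Z),\ldots,H_{p-2}(Z)\) in turn, away from the immersions. In case (b), we first glue the two ends of \(Z\) together. Since \(f_*-1\) is bijective, the result has \(\pi_1=\Z\), \(H_i=0\) for \(1<i<p\), and the same \(H_p\) as \(Z\); one framed surgery on a circle then gives \(Z'\).

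Now form \(Z \# (-Z')\), with the second summand mapped to a point, and join each immersed sphere to its mirror image by a tube. The resulting spheres span a Lagrangian direct summand, and their intersection and self-intersection numbers vanish. The Whitney trick makes them disjointly embedded. Framed surgery on them kills \(H_p\) and leaves the lower homology unchanged. (See \cite{wal}, Theorem 5.2, and compare \cite{kem}, Lemma 7.1.)

Suppose instead that \(\dim(Z)=2p+1\). Let \(U \subseteq Z\) be a boundary connected sum of copies of \(S^p \times D^{p+1}\) whose cores generate \(H_p(Z)\) and are null-homotopic in \(Y\). We may take \(G\) to be constant on \(U\). Let \(C\) be the closure of \(Z-U\). Then \(H_p(C,\partial U)=H_p(Z,U)=0\), and hence \(H_p(C,\partial C)=0\). So \(H_p(\partial U)\) maps onto \(H_p(C)\), and \(H_p(C) \cong H^{p+1}(C,\partial C)\) is torsion-free. Since \(H_p(\partial C)=H_p(\partial U)\), the kernel \(J\) of this surjection is a Lagrangian direct summand.

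There is a complementary Lagrangian \(J'\) on which the obstruction to framed surgery in \(\partial U\) vanishes. For \(p\) even, this holds because the intersection form is even. For \(p\) odd, the obstruction is a quadratic form \(\Phi\) modulo two, whose Arf invariant is zero because \(\partial U\) bounds. (See \cite{kem}, \S 8.) Choose a symplectic basis \(x_i,y_i\) such that the \(x_i\) span \(J\) and \(\Phi(x_i)=0\) for \(i>1\). Whenever \(\Phi(x_i)=0\), we can arrange \(\Phi(y_i)=0\) by adding \(x_i\) to \(y_i\) if necessary. If \(\Phi(x_1)=1\), then the Arf invariant forces \(\Phi(y_1)=0\). So the \(y_i\) span a suitable \(J'\).

Framed surgery on a basis of \(J'\) turns \(\partial U\) into a homotopy sphere. This sphere bounds a framed manifold, and hence bounds a contractible framed manifold. (See \cite{kem}, Theorem 6.6.) Let \(U'\) be the union of the contractible manifold with the trace of the surgery. Replace \(Z\) by \(C \cup U'\), with \(G\) constant on \(U'\). Up to homotopy, both \(Z\) and \(C \cup U'\) arise from \(C\) by attaching cells of dimension greater than \(p\), so \(G\) is still \(p\)-connected. Moreover,
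\[H_p(C \cup U')=H_p(\partial U)/(J+J')=0,\]
and the bordism class has changed by that of \(U' \cup (-U)\). The claim follows.

Apply the claim to a representative of \(z\), and call the result \((M,g)\). Duality gives \(H_{q+1}(M)=0\). The class of \((M,g)\) is \(f\)-invariant and has the same Hurewicz image as \(z\). So there is a bordism \(Z\) as in (b), to which we apply the claim again. The homology of \(Z\) relative to either end then vanishes through degree \(p\), and by duality in all degrees. The \(h\)-cobordism theorem gives an orientation-preserving diffeomorphism \(\phi\) with \(g\phi \simeq fg\). Finally, \(\phi_*-1\) is bijective on \(H_i(M)\) for \(0<i \leq q\), and by duality for \(0<i<m\). \(\Box\)

For a lattice \(\Lambda\) with an automorphism \(F\) and a spectrum \(B\), let \(\Lambda \otimes B\) be the wedge of copies of \(B\) indexed by a basis of \(\Lambda\). It has a self-map given by the matrix of \(F\). By a ``model'' we mean a finite wedge \(A\) of spectra \(\Lambda \otimes B\), where each \(\Lambda\) is \(V\), \(V^*\), or \(L\), and each \(B\) is the suspension spectrum of a finite simply connected complex that is a suspension and has free homology. For \(z_j \in \pi_m(A^{\wedge j})\), let
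\[\zeta_j \in H_*(A;\Z/2)^{\otimes j}\]
be the sum of the translates of the Hurewicz image of \(z_j\) by all permutations of the factors.
\begin{proposition}
Let \(A\) be a \((c-1)\)-connected model with \(2c>q+1\) and with \(H_i(A)=0\) for \(|i-q| \leq 1\). Let \(z_2\) and \(z_3\) be \(F\)-invariant, and suppose that \(\zeta_2\) is non-degenerate. Then there are an admissible pair \((M,\phi)\), with \(M\) \((c-1)\)-connected, and a stable map \(\gamma:M \rightarrow A\) with \(\gamma\phi \simeq F\gamma\) such that:
\begin{itemize}
\item[\emph{\textbf{1)}}] \(\gamma_*\) is bijective on integral homology in degrees \(0<i \leq q\), and on homology modulo two in degrees \(0<i<m\); and
\item[\emph{\textbf{2)}}] for \(j=2,3\), the \(j\)-fold diagonal followed by \(\gamma^{\wedge j}\) sends \([M]\) to \(\zeta_j\) modulo two.
\end{itemize}
\end{proposition}
\emph{Proof.} Write \(A=\Sigma^\infty A_0\) with \(A_0\) a wedge of suspensions; then \(F\) comes from a self-equivalence of \(A_0\). Let \(Y=\Omega^\infty A\), with \(f\) induced by \(F\). The inclusion of \(A_0\) in \(Y\) is bijective on \(H_i\) for \(i<2c\), so \(Y\) satisfies the hypotheses of Proposition 4.1. The smash power \(A_0^{\wedge j}\) is naturally a stable summand of the product \(A_0^j\), which maps to \(Y\) by addition. Thus \(z_2\) and \(z_3\) give \(f\)-invariant classes in \(\Omega_m^{\mathrm{fr}}(Y)\). Apply Proposition 4.1 to their sum, and let \(\gamma\) be \(g\) followed by the evaluation map \(\Sigma^\infty Y \rightarrow A\).

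In the Hopf algebra \(H_*(Y;\Z/2)\), reduced classes from \(A_0\) are primitive. Evaluation is the identity on these classes and kills their products. So the \(j\)-fold diagonal followed by evaluation sends a product of \(j\) such classes to the sum of its permutations, and sends a product of any other length to zero. This gives (2).

Since \(\zeta_2\) is non-degenerate, (2) shows that \(\gamma_*\) is onto modulo two. The Betti numbers of \(M\) and \(A\) agree for \(0<i \leq q\), and both are symmetric under \(i \mapsto m-i\). This gives (1). \(\Box\)

\section{Computing Twists}

We now work in the homotopy category of \(2\)-local spectra with an action of an infinite cyclic group \(\langle T \rangle\), or equivalently of \(2\)-local spectra parametrized over a circle. Equivalences are detected on underlying spectra. The category is triangulated and has a smash product, and the stable stems \(\pi_*^s\) act on it centrally up to sign. Write \(\{B,B'\}\) for its groups of morphisms and \([B,B']\) for the groups of underlying stable maps. The equivariant mapping spectrum is the fiber of \(T-1\) on the ordinary one, so there is an exact sequence
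\begin{equation}
0 \rightarrow [\Sigma B,B']_T \rightarrow \{B,B'\} \rightarrow [B,B']^T \rightarrow 0, \label{seq}
\end{equation}
with coinvariants on the left and invariants on the right. The composite or smash product of an element of the left-hand group with any morphism is computed from the underlying map of that morphism.

We let \(T\) act on \(\Lambda \otimes B\) through \(F\) on \(\Lambda\) and trivially on \(B\). The lattices \(\Z\), \(V\), \(V^*\), and \(L\) have no eigenvalues in common modulo two. So by (\ref{seq}), \(\{\Lambda \otimes B,\Lambda' \otimes B'\}=0\) whenever \(\Lambda\) and \(\Lambda'\) are different members of this list.

Let \(S\) be the sphere spectrum and let \(\eta\) generate \(\pi_1^s=\Z/2\). Let \(\Lambda\) be any lattice on which \(F^{15} \equiv 1\) modulo two, and let \(\mathcal{R}\) be the endomorphism ring of \(\Lambda \otimes S\). In this case the right-hand group in (\ref{seq}) is torsion-free. The left-hand group \(I\) consists of the coinvariants of \(\End(\Lambda/2)\), which we identify with the invariants because fifteen is odd. If \(u \in \mathcal{R}\) induces the identity on \(\Lambda/2\), then
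\[u \equiv 1+d(u) \pmod{2\mathcal{R}}\]
for a unique \(d(u) \in I\). We call \(d(u)\) the ``twist'' of \(u\); it is an endomorphism of \(\Lambda/2\) that commutes with \(F\). For two such endomorphisms \(u\) and \(u'\), expanding the smash product gives
\begin{equation}
d(u \wedge u')=d(u) \otimes 1+1 \otimes d(u'). \label{der}
\end{equation}
Now let \(\xi:\Lambda \otimes S \rightarrow \Lambda' \otimes S\) be a morphism that induces \(\bar\xi:\Lambda/2 \rightarrow \Lambda'/2\). In \(\{\Lambda \otimes S,\Lambda' \otimes S\}\), no non-zero element of the left-hand group is divisible by two. Hence
\begin{equation}
u'\xi=\xi u \quad \text{implies} \quad d(u')\bar\xi=\bar\xi d(u). \label{nat}
\end{equation}

To compare twists in distant degrees, we use two families of elements of the stable stems.
\begin{theorem}
[\cite{ada}, Theorems 1.1--1.3] Let \(j \geq 1\). There is an element \(\mu \in \pi_{8j+1}^s\) of order two with non-zero image in \(\pi_{8j+1}(KO)\). In degrees \(8j\) and \(8j+1\), the \(J\)-homomorphism maps \(\pi_*(SO)=\Z/2\) injectively onto a direct summand of \(\pi_*^s\).
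\end{theorem}
Let \(\psi \in \pi_{8j}^s\) generate the image of the \(J\)-homomorphism. Multiplication by \(\eta\) is bijective from \(\pi_{8j+1}(KO)=\pi_{8j}(SO)\) to \(\pi_{8j+2}(KO)=\pi_{8j+1}(SO)\). So \(\eta\mu\) generates \(\pi_{8j+2}(KO)\), and \(\eta\psi\) generates a direct summand of order two in \(\pi_{8j+1}^s\). The image of \(\psi\) in \(\pi_{8j}(KO)=\Z\) is zero.

Take \(\Lambda=L\) and \(w \in \mathcal{R}\), and suppose that \(\psi w=0\). The underlying matrix of \(w\) is then even, so \(w=2w'+w''\) with \(w' \in \mathcal{R}\) and \(w'' \in I\). Since \(2\psi=0\), we have \(\psi w''=0\). But \(\psi w''\) is the element \(w'' \otimes \eta\psi\) of the left-hand group \(\End(L)_T \otimes \pi_{8j+1}^s\) in (\ref{seq}), and so \(w''=0\). Suppose instead that \(\mu w\) is the product of some \(\psi\) with a morphism. Then \(\mu w\) vanishes after composition with \(L \otimes S \rightarrow L \otimes KO\), and the same argument applies with \(\pi_*(KO)\) in place of \(\pi_*^s\). Thus
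\begin{equation}
w \in 2\mathcal{R} \quad \text{if } \psi w=0, \text{ or if } \mu w \text{ is a multiple of } \psi. \label{even}
\end{equation}

Fix integers \(b\), \(\ell \geq 1\), and \(k \geq 9\ell+5\) with \(k \equiv 2 \pmod 8\). Then \(k \geq 18\), so we may take \(\mu \in \pi_{k-1}^s\) and \(\psi \in \pi_{k-10}^s\). Let \(B(b,k,\ell)\) be the cone of the map
\[\beta:\bigvee_{i=0}^{\ell}S^{b+9i+k-1} \rightarrow \bigvee_{i=0}^{\ell}S^{b+9i}\]
whose only non-zero entries are \(\beta_{i,i}=\mu\) and \(\beta_{i+1,i}=\psi\). Its cells form a zigzag from dimension \(b\) to dimension \(b+9\ell+k\). Transposing \(\beta\) and replacing each index \(i\) by \(\ell-i\) gives \(\beta\) again, with no signs because the entries have order two. So \(B(b,k,\ell)\) is its own Spanier--Whitehead dual in dimension \(2b+9\ell+k\).
\begin{proposition}
Let \(u\) be an endomorphism of \(L \otimes B(b,k,\ell)\) that induces the identity on homology modulo two. Then the inclusion of the bottom cell and the projection to the top cell intertwine \(u\) with (suspensions of) endomorphisms \(u_-\) and \(u_+\) of \(L \otimes S\), and \(d(u_-)=d(u_+)\).
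\end{proposition}
\emph{Proof.} Since \(k \geq 9\ell+5\), (\ref{seq}) shows that there are no non-zero morphisms from the target of \(L \otimes \beta\) to the suspension of its source. So \(u\) extends to an endomorphism of the cofiber sequence, given by matrices \((x_{i,j})\) on the target and \((y_{i,j})\) on the source with \(x\beta=\beta y\). The entries with \(i>j\) have degree at most \(-9\), and hence vanish. We may therefore take \(u_-=x_{0,0}\) and \(u_+=y_{\ell,\ell}\).

The entries of \(x\beta=\beta y\) in positions \((i,i)\) and \((i+1,i)\) give
\[\mu(x_{i,i}-y_{i,i})=\psi(y_{i-1,i}-x_{i,i+1}), \qquad \psi(x_{i+1,i+1}-y_{i,i})=0.\]
The first equation holds for \(0 \leq i \leq \ell\), with undefined terms omitted, and the second holds for \(0 \leq i<\ell\). By (\ref{even}), all diagonal entries of \(x\) and \(y\) are congruent modulo \(2\mathcal{R}\). \(\Box\)

\section{Knots of Dimension at Least \(3r+2\)}

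We now choose a model in which the tensors of \S 2 appear in the diagonal class of the fiber.

\emph{Proof of Theorem 1.1.} Let \(a\) be the integer nearest to \(m/3\), and set \(b=m-2a\). Then \(a \geq 150\), \(|a-b| \leq 1\), and
\[c=\min\{a,b\}=\lfloor m/3 \rfloor \geq r+1.\]
Choose \(\ell \in \{1,\ldots,8\}\) so that \(k=m-2b-9\ell\) is congruent to two modulo eight. Then \(k \geq a-73 \geq 9\ell+5\) and \(k \leq b-7\). So \(B=B(b,k,\ell)\) is defined and is self-dual in dimension \(m\). By the Freudenthal theorem, it is the suspension spectrum of a suspension. Let \(A=A_L \vee A_V \vee A_{V^*}\), where
\begin{align*}
A_L &= L \otimes B,\\
A_V &= V \otimes (S^a \vee S^{a+3} \vee S^{m-a}),\\
A_{V^*} &= V^* \otimes (S^a \vee S^{m-a-3} \vee S^{m-a}).
\end{align*}
This model is \((c-1)\)-connected, and \(2c>q+1\). Both \(a+3\) and \(b+9\ell\) are at most \(q-2\), so \(H_i(A)=0\) for \(|i-q| \leq 1\).

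Since \(Q(1)=-1\), the tensor \(\omega'=((1-F)^{-1} \otimes 1)\omega\) is integral. It is \(F\)-invariant, and the sum of \(\omega'\) and its transpose is \(\omega\), because
\[(1-F)^{-1}+(1-F^{-1})^{-1}=1.\]
Let \(\delta \in \pi_m(B \wedge B)\) be a duality class. Its Hurewicz image is symmetric modulo two, since each homology group of \(B\) has rank at most one. Let \(z_2\) be the sum of \(\omega' \otimes \delta\) and the three canonical elements of \(V \otimes V^*\) that pair summands of \(A_V\) and \(A_{V^*}\) of complementary dimensions. Then \(z_2\) is \(F\)-invariant and \(\zeta_2\) is non-degenerate. The component of \(\zeta_2\) in \(H_b(A_L) \otimes H_{m-b}(A_L)\) is \(\omega\) modulo two.

The bottom cells of \(A_L \wedge A_V \wedge A_V\) and \(A_L \wedge A_{V^*} \wedge A_{V^*}\) have dimension \(m\). Let \(z_3\) be the sum of the invariant classes \((1 \otimes F \otimes 1)\theta\) and \((1 \otimes F \otimes 1)\theta^*\) on these cells. The corresponding components of \(\zeta_3\) are \(\Theta\) and \(\Theta^*\) modulo two.

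Proposition 4.2 now gives \((M,\phi)\) and \(\gamma\), and \S 3 gives fibered \(r\)-simple knots \(K_0\) and \(K_1\). Suppose that they are not twins. The characteristic polynomial of \(\phi_*\) on \(H_{a+3}(M)\) is \(P(t)\), which is not reciprocal, so Proposition 3.1 gives a map \(h\). In each degree, \(\phi_*\) has distinct eigenvalues on \(H_*(M;\F)\). A lift of \(h\) to the universal cover \(\widetilde N=M \times \mathbb{R}\) therefore acts diagonally on this homology. After replacing \(h\) by \(h^{15}\), we may assume that it acts trivially. We write \(h\) for the lift as well.

Let \(T\) act on \(\widetilde N\) as the deck transformation corresponding to \(\phi\). By (\ref{seq}), \(\gamma\) comes from a morphism \(\Sigma^\infty \widetilde N_+ \rightarrow A\), which we also call \(\gamma\). There are two more natural morphisms: the augmentation to \(S\), and the map to \(\mathbb{R}_+ \wedge S^m \simeq S^m\) that collapses the preimage of \(E\). By Proposition 4.2, the three together give a \(2\)-local equivalence
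\[\Sigma^\infty \widetilde N_+ \simeq S \vee A \vee S^m.\]
There are no non-zero morphisms between different members of the list \(S \vee S^m\), \(A_L\), \(A_V\), \(A_{V^*}\). So \(\gamma h=u\gamma\) for an endomorphism \(u\) of \(A\) that preserves its three summands.

The augmentation is \(h\)-invariant. The collapse map intertwines \(h\) with the endomorphism \(u_0\) of \(S^m\) given by the loop \(R\). The \(J\)-homomorphism sends the generator of \(\pi_1(SO)\) to \(\eta\), so \(u_0=\pm 1+\eta\) in \(\{S,S\}=\Z_{(2)} \oplus \pi_1^s\). In particular,
\[d(u_0)=1.\]
The inclusion \(\rho\) of the summand \(S^m\) satisfies \(h\rho=\rho u_0\), as one sees by composing with the three projections. Since \(h\) is a map of spaces, it commutes with the diagonals \(\Delta_j\). So the morphisms \(\xi_j=\gamma^{\wedge j}\Delta_j\rho\) satisfy
\begin{equation}
u^{\wedge j}\xi_j=\xi_ju_0 \qquad (j=2,3), \label{diag}
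\end{equation}
and their Hurewicz images modulo two are the \(\zeta_j\).

By (\ref{seq}), \(u\) restricts to endomorphisms of the bottom summands \(V \otimes S^a\) and \(V^* \otimes S^a\); call their twists \(d\) and \(d^*\). By Proposition 5.2, \(u\) induces endomorphisms of the bottom and top cells of \(A_L\) with a common twist \(e\). Consider the three morphisms from \(S^m\) to
\[A_L \wedge (L \otimes S^{m-b}), \qquad A_L \wedge A_V \wedge A_V, \qquad A_L \wedge A_{V^*} \wedge A_{V^*}\]
obtained by projecting \(\xi_2\) and \(\xi_3\). Each target has its bottom cells in dimension \(m\) and all its other cells in dimensions at least \(m+3\). So the inclusion of the bottom cells is bijective on \(\pi_m\) and \(\pi_{m+1}\), and hence on \(\{S^m,-\}\). The three morphisms therefore lift uniquely to the bottom cells, and the lifts still satisfy (\ref{diag}). Their underlying vectors modulo two are \(\omega\), \(\Theta\), and \(\Theta^*\).

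By (\ref{der}) and (\ref{nat}), the derivation given by \(d\), \(d^*\), and \(e\) multiplies each of these tensors by \(d(u_0)=1\). This contradicts Proposition 2.1. \(\Box\)

\section{Knots of Dimension \(3r+1\)}

When \(n=3r+1\), an \(r\)-connected fiber has no triple cup products in positive degrees, so \(\Theta\) and \(\Theta^*\) are not available. We keep the intersection form on \(L\), and use in their place the vanishing of \(Sq^i\) on classes of degree less than \(i\).

\emph{Proof of Theorem 1.2.} Write \(r=8j\) with \(j\) odd, and set \(b=r+1\). Then \(m=2b+r\) and \(q=b+4j\). Let \(B\) be the \(b\)-fold suspension of the \(j\)-th smash power of the cone on the Hopf map \(\sigma \in \pi_7^s\). Its cells have dimensions \(b,b+8,\ldots,b+r=2b-1\), so by the Freudenthal theorem it is the suspension spectrum of a suspension. By the Cartan formula, \(Sq^r\) is non-zero on its bottom class. The cone on \(\sigma\) is self-dual, so \(B\) has a duality class \(\delta \in \pi_m(B \wedge B)\) whose Hurewicz image is symmetric modulo two. Set
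\[A=(L \otimes B) \vee (V \otimes S^b) \vee (V^* \otimes S^{m-b}).\]
Since \(j\) is odd, \(H_i(A)=0\) for \(|i-q| \leq 3\). Apply Proposition 4.2 with \(c=b\), with \(z_3=0\), and with \(z_2\) the sum of \(\omega' \otimes \delta\) and the canonical element of \(V \otimes V^*\). We obtain two fibered \(r\)-simple \((3r+1)\)-knots.

Suppose that they are not twins. The characteristic polynomial on \(H_b(M)\) is \(P(t)Q(t)\), so Proposition 3.1 gives a map \(h\). Replacing \(h\) by \(h^{15}\), we may assume that a lift of \(h\) to \(\widetilde N\) acts trivially on \(H^i(M;\F)\) for \(i=b\) and \(i=b+r\). This lift descends to the fifteen-fold cyclic cover \(N'\) of \(N\). Let \(W\) be the mapping torus of the resulting self-map of \(N'\). Then \(\pi_1(W)=\Z^2\), the universal cover of \(W\) is homotopy equivalent to \(M\), and \(T\) acts on \(W\) with order fifteen.

We use coefficients in \(\F\) and extend the Steenrod squares \(\F\)-linearly. Let \(t_1\) and \(t_2\) be the generators of \(H^1(\Z^2)\) in the directions of \(N'\) and of \(h\). The non-zero rows of the spectral sequence \(H^*(\Z^2;H^*(M)) \Rightarrow H^*(W)\) are at least eight apart. Hence
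\[H^{i+s}(W)=H^s(\Z^2) \otimes H^i(M) \qquad (i=b,\ b+r,\ m; \ \ s=0,1,2),\]
and \(H^{b+r-2}(W)=H^{b+r-1}(W)=0\).

Let \(x \in H^b(W)\) be an eigenvector of \(T\) belonging to the summand \(L\). The eigenvalues on \(H^b(W)\) are distinct, so \(Sq^1x=\lambda x\) and \(Sq^2x=\kappa x\) for some \(\lambda \in H^1(\Z^2)\) and \(\kappa \in H^2(\Z^2)\). The class \(y=Sq^rx\) is non-zero, while \(Sq^{r-2}x\), \(Sq^{r-1}x\), and \(Sq^{r+2}x\) vanish, the last because \(r+2>b\). Since \(8\) divides \(r\), the Adem relations include
\begin{align*}
Sq^2Sq^{r-1} &= Sq^{r+1}+Sq^rSq^1,\\
Sq^4Sq^{r-2} &= Sq^{r+2}+Sq^rSq^2,\\
Sq^2Sq^r &= Sq^{r+2}+Sq^{r+1}Sq^1.
\end{align*}
Apply them to \(x\). The first gives \(Sq^1y=Sq^{r+1}x=\lambda y\). The second gives \(\kappa y=0\), so \(Sq^2x=0\). The third gives \(Sq^2y=\lambda^2y=0\).

The tube \(S^1 \times D^m \subseteq N\) gives rise to a disc bundle over a torus in \(W\), clutched by an odd multiple of the loop \(R\). This bundle is the sum of an oriented plane bundle of odd Euler number, a line bundle pulled back from the direction of \(h\), and a trivial bundle. So it has \(w_1 \in \{0,t_2\}\) and \(w_2=t_1t_2\). Its Thom class pulls back under the collapse map to a generator \(\nu\) of \(H^m(W)\) with
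\[Sq^1\nu=w_1\nu, \qquad Sq^2\nu=t_1t_2\nu.\]

By duality on \(M\), we have \(\nu=yx'\) for an eigenvector \(x' \in H^b(W)\) whose eigenvalue is inverse to that of \(x\). This eigenvector also belongs to \(L\), so \(Sq^1x'=\lambda'x'\) and \(Sq^2x'=0\). The Cartan formula now gives \(\lambda+\lambda'=w_1\) and \(\lambda\lambda'=t_1t_2\). So \(\lambda w_1=t_1t_2\), and the coefficient of \(t_1\) in \(\lambda\) is one.

On the other hand, \(Sq^1\) is a Bockstein and \(N'\) is the mapping torus of \(\phi^{15}\). So this coefficient is the eigenvalue on \(x\) of the reduction of the integral operator \((T^{15}-1)/2\). As \(x\) was arbitrary, all six eigenvalues of \((F^{15}-1)/2\) on \(L \otimes \F\) equal one. But \(L=\wedge^2V\), so these eigenvalues are the pairwise sums of the eigenvalues \(c_1,\ldots,c_4\) of \((F^{15}-1)/2\) on \(V \otimes \F\). The three sums \(c_1+c_2\), \(c_2+c_3\), and \(c_1+c_3\) add up to zero, and so cannot all equal one. \(\Box\)

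In both theorems, the monodromy acts on the homology of the fiber with spectral radius the Salem number of \S 2. Together, the theorems show that Richter's connectivity bound \(\lfloor (n+2)/3 \rfloor\) is optimal for every \(n \geq 450\) with \(n \not\equiv 1 \pmod 3\), and for every \(n \equiv 25 \pmod{48}\). For the other \(n \geq 450\), the optimal bound is either Richter's or one less, and our arguments do not say which. The number \(450\) serves only to leave room for the zigzag of \S 5, and we have not tried to minimize it.

\end{document}
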